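\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[The resolution theorem for local face modules]{A short proof of the resolution theorem for local face modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Larson, Payne, and Stapledon that resolves the local face module of a triangulated simplex by a subcomplex of a Koszul complex. The proof filters the Koszul complex so that the graded pieces are the analogous complexes for the faces of the simplex. As an application, we recover the formula of Stanley and Athanasiadis for the Hilbert function of the local face module.
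\end{abstract}

\maketitle

\section{Introduction}

In this note, we give a short proof of the main theorem of \cite{LPS23}, which resolves the local face module of a triangulated simplex by direct sums of monomial ideals. These modules go back to Stanley \cite{Sta92} and, in the relative setting, to Athanasiadis \cite{Ath12a, Ath12b}, and they explain why local $h$-vectors are non-negative. Terminology is reviewed in Section~\ref{sec:prelim}.

Let $k$ be an infinite field, $V$ a set with $n$ elements, and $\sigma \colon \Gamma \to 2^V$ a quasi-geometric homology triangulation. Choose a face $E \in \Gamma$, and put $R := k[\lk_\Gamma(E)]$ and $d := n - |E|$. Number the elements $v_1, \ldots, v_n$ of $V$ so that those outside $\sigma(E)$ come first, say $V \smallsetminus \sigma(E) = \{v_1, \ldots, v_b\}$. Then $b \leq d$, and we write $D := \{v_1, \ldots, v_d\}$.

Throughout, $\theta_1, \ldots, \theta_d$ is an arbitrary \emph{special} linear system of parameters (l.s.o.p.) for $R$. With a suitable ordering, which we fix, this means that
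\begin{equation}\label{eq:special}
v_i \in \sigma(w) \quad \mbox{whenever $i \leq b$ and the variable $x_w$ appears in $\theta_i$.}
\end{equation}
Each subset $S \subset D$ determines a monomial ideal of $R$,
\[
I_S := (x^F : F \in \lk_\Gamma(E), \ \sigma(F \sqcup E) \cup S = V).
\]
The smallest of these is the ideal of interior faces $I := I_\emptyset$, and the largest is $I_D = R$.

\begin{definition}
The \emph{local face module} is
\[
L(\Gamma,E) := \operatorname{im}\big(I \to R/(\theta_1, \ldots, \theta_d)\big).
\]
\end{definition}

\noindent For recent work on these modules, including their Lefschetz properties, see \cite{LS25}. The result that concerns us is the following.

\begin{theorem}[{\cite[Theorem~1.2]{LPS23}}]\label{thm:resolution}
The sequence of graded $R$-modules
\[
0 \to R[-d] \to \bigoplus_{|S| = d-1} I_S[-(d-1)] \to \dotsb \to \bigoplus_{|S| = 1} I_S[-1] \to I \to L(\Gamma,E) \to 0
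\]
is exact. Here $S$ runs over subsets of $D$, and if $S = \{v_{i_0}, \ldots, v_{i_r}\}$ with $i_0 < \cdots < i_r$, then the differential sends $f \in I_S$ to the sum of the elements $(-1)^j \theta_{i_j} f \in I_{S \smallsetminus \{v_{i_j}\}}$.
\end{theorem}

\noindent In particular, $I \cap (\theta_1, \ldots, \theta_d) = \sum_{i=1}^d \theta_i I_{\{v_i\}}$. This is the presentation of $L(\Gamma,E)$ in \cite[Corollary~1.3]{LPS23}, on which the results of that paper about vanishing local $h$-vectors are based.

Our proof extends the carrier map $\sigma$ to the monomial basis of the Koszul complex of $\theta_1, \ldots, \theta_d$, in such a way that the differential never shrinks carriers. The monomials with carrier $V$ span the complex in the theorem. The monomials with a smaller carrier $U$ span the analogous complex for the restricted triangulation $\Gamma_U := \sigma^{-1}(2^U)$, which has no higher homology, by induction. The long exact sequence in homology then gives the theorem.

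The same argument computes the Hilbert series of $L(\Gamma,E)$.

\begin{corollary}[Stanley, Athanasiadis]\label{cor:hilbert}
The Hilbert series of $L(\Gamma,E)$ is the local $h$-polynomial
\[
\sum_{\sigma(E) \subset U \subset V} (-1)^{n - |U|} \, h(\lk_{\Gamma_U}(E); t).
\]
\end{corollary}

\noindent See \cite[Theorem~4.6]{Sta92} for $E = \emptyset$, and \cite[\S 5]{Ath12a}, \cite[Remark~3.7]{Ath12b}, and \cite[\S 3]{LPS23} for the relative case.

\begin{remark}
The only earlier proof of Theorem~\ref{thm:resolution} that we know is the one in \cite[\S 3]{LPS23}. It starts from Stanley's inclusion--exclusion complex of the rings $k[\lk_{\Gamma_U}(E)]$ and assembles their Koszul complexes into a double complex. All rows but one are shown to be exact using a fine grading and the cohomology of a simplex. The remaining row requires an induction that divides by the parameters one at a time, following \cite[Lemma~4.9]{Sta92}. The theorem is then extracted by a series of long exact sequences. The proof below uses neither the inclusion--exclusion complex nor the double complex, and both arguments for the exactness of the rows disappear. The facts it quotes are the textbook results in Section~\ref{sec:prelim}, which the earlier proof also uses.
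\end{remark}

\begin{remark}
Several ingredients come from earlier work. The complexes $K(U)$ below and their acyclicity (Lemma~\ref{lem:koszul}, which we reprove) appear in \cite[\S 3]{LPS23}, and the idea of restricting a special l.s.o.p.\ to $\Gamma_U$ is Stanley's. A set much like our carrier occurs in \cite{LPS23}, in the analysis of the finely graded pieces of the rows. Splitting a vector space according to carriers parallels the decomposition of flabby sheaves on fans in \cite[\S 3]{BBFK02}, and the homological algebra of filtered complexes that we use is standard. What we add is the observation that carriers filter the Koszul complex, with smaller instances of the resolution as graded pieces. This lifts Stanley's identity $h(\Gamma) = \sum_U \ell(\Gamma_U)$, between $h$-vectors and local $h$-vectors, to the level of complexes.
\end{remark}

Before turning to the proof, we illustrate it in a small case.

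\begin{example}
Let $\Gamma$ be a segment with endpoints $v_1, v_2$, subdivided at its midpoint, and let $E = \emptyset$. Then $R = k[x,y,z]/(xy)$, where $x$, $y$, $z$ correspond to $v_1$, $v_2$, and the midpoint. Take $\theta_1 = x + z$ and $\theta_2 = y + z$. Sorted by carrier, the monomials of the Koszul complex $Re_{12} \to Re_1 \oplus Re_2 \to R$ span the following spaces.
\[
\begin{array}{c|ccc}
\mbox{carrier} & K_2 & K_1 & K_0 \\ \hline
\emptyset & 0 & 0 & k \\
\{v_1\} & 0 & k[x]\, e_1 & x\,k[x] \\
\{v_2\} & 0 & k[y]\, e_2 & y\,k[y] \\
V & R\, e_{12} & (y,z)\, e_1 \oplus (x,z)\, e_2 & (z)
\end{array}
\]
The last row is the complex of Theorem~\ref{thm:resolution}. Modulo this row, the differentials in the middle two rows are multiplication by $x$ and by $y$. So the quotient of the Koszul complex by the last row has no higher homology, and the homology of the last row injects into that of the Koszul complex. The latter is $R/(\theta_1,\theta_2) \cong k[z]/(z^2)$, in homological degree $0$, and the image is $L(\Gamma,\emptyset) = k \cdot z$.
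\end{example}

\section{Preliminaries}\label{sec:prelim}

This section fixes terminology and lists the standard facts on which the proof depends. General references are \cite{BH98} and \cite{Sta96}.

\subsection{Triangulations and face rings}
A \emph{homology triangulation} of $2^V$ consists of a finite simplicial complex $\Gamma$ and an order-preserving map $\sigma \colon \Gamma \to 2^V$ with the following property: for each nonempty $U \subset V$, the subcomplex $\Gamma_U = \sigma^{-1}(2^U)$ is a homology ball over $k$ of dimension $|U| - 1$, with set of interior faces $\sigma^{-1}(U)$. See \cite[\S 2]{Ath12b}. One calls $\sigma(F)$ the \emph{carrier} of $F$. We have $\Gamma_\emptyset = \{\emptyset\}$, and $|F| \leq |\sigma(F)|$ for every face $F$.

The triangulation is \emph{quasi-geometric} if, for every face $F$, the union of the carriers of the vertices of $F$ has at least $|F|$ elements. This hypothesis and the infinitude of $k$ serve only to guarantee that a special l.s.o.p.\ exists. Since one has been fixed, they play no further role.

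The face ring $k[\Delta]$ of a simplicial complex $\Delta$ has a variable $x_w$ of degree $1$ for each vertex $w$, and a relation $x^F := \prod_{w \in F} x_w = 0$ for each nonface $F$. The \emph{support} $\supp(m)$ of a monomial $m$ is the set of vertices whose variables occur in it. The monomials supported on faces form a $k$-basis for $k[\Delta]$. Restriction to a subcomplex is the ring surjection that kills the monomials whose support is not a face of the subcomplex.

The link of a face in a homology ball is a homology ball or sphere, so Reisner's theorem \cite{Rei76} applies to it; see also \cite[Theorem~5.1.4 and Corollary~5.3.9]{BH98}. This gives:
\begin{enumerate}
\item[(CM)] For $\sigma(E) \subset U \subset V$, the ring $R_U := k[\lk_{\Gamma_U}(E)]$ is Cohen--Macaulay of Krull dimension $|U| - |E|$.
\end{enumerate}

\subsection{Koszul complexes}
An l.s.o.p.\ for a face ring of Krull dimension $r$ is a list of $r$ linear forms such that the quotient by them is finite-dimensional over $k$. The Koszul complex of $\theta_1, \ldots, \theta_d$ is $K := \bigoplus_{S \subset D} R\, e_S$, with $R$-linear differential
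\[
\partial e_S = \sum_{j = 0}^r (-1)^j \theta_{i_j} e_{S \smallsetminus \{v_{i_j}\}} \qquad \mbox{for } S = \{v_{i_0}, \ldots, v_{i_r}\}, \ \ i_0 < \cdots < i_r.
\]
The generator $e_S$ has both homological and internal degree $|S|$, so $\partial$ preserves internal degree. We use the following fact \cite[Theorem~2.1.2 and Corollary~1.6.14]{BH98}.
\begin{enumerate}
\item[(K)] An l.s.o.p.\ for a Cohen--Macaulay face ring $k[\Delta]$ is a regular sequence, and hence its Koszul complex has $H_j = 0$ for all $j > 0$.
\end{enumerate}
In this situation $H_0$ is the quotient of $k[\Delta]$ by the l.s.o.p., and its Hilbert series is the $h$-polynomial $h(\Delta;t)$.

\section{A filtration of the Koszul complex}\label{sec:proof}

We now prove Theorem~\ref{thm:resolution}. From here on, the letters $U$ and $W$ denote subsets of $V$ that contain $\sigma(E)$.

The elements $m e_S$, with $m$ a nonzero monomial of $R$ and $S \subset D$, form a $k$-basis for $K$. We call them the \emph{monomials} of $K$, and define the \emph{carrier} of $m e_S$ to be
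\[
\sigma(m e_S) := \sigma(\supp(m) \sqcup E) \cup S.
\]

\begin{lemma}\label{lem:carrier}
The carrier of every monomial appearing in $\partial(m e_S)$ contains $\sigma(m e_S)$.
\end{lemma}

\begin{proof}
Such a monomial has the form $x_w m \, e_{S \smallsetminus \{v_i\}}$, where $v_i \in S$ and $x_w$ appears in $\theta_i$. As $\sigma$ is order-preserving, the only element that its carrier could have lost is $v_i$. But $v_i \in \sigma(w)$ if $i \leq b$, by \eqref{eq:special}, and $v_i \in \sigma(E)$ if $i > b$.
\end{proof}

By Lemma~\ref{lem:carrier}, the monomials whose carrier is not contained in $U$ span a subcomplex of $K$. Let $K(U)$ be the quotient complex. It has a basis consisting of the monomials with carrier \emph{contained in} $U$. By the same lemma, the monomials with carrier \emph{equal to} $U$ span a subcomplex
\[
A(U) \subset K(U).
\]
Concretely, the differential of $A(U)$ applies $\partial$ and keeps the terms with carrier $U$.

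\begin{lemma}\label{lem:koszul}
The complex $K(U)$ is the Koszul complex of an l.s.o.p.\ for $R_U$. In particular, $H_j(K(U)) = 0$ for $j > 0$.
\end{lemma}

\begin{proof}
The carrier of $m e_S$ lies in $U$ exactly when $\supp(m) \in \lk_{\Gamma_U}(E)$ and $S \subset U \cap D$. So $K(U)$ is the Koszul complex over $R_U$ of the restrictions of those $\theta_i$ with $v_i \in U \cap D$. If $v_i \in D \smallsetminus U$, then $i \leq b$, and $\theta_i$ restricts to zero in $R_U$ by \eqref{eq:special}. The quotient of $R_U$ by the forms indexed by $U \cap D$ is therefore a quotient of $R/(\theta_1, \ldots, \theta_d)$, and is finite-dimensional. Since $V \smallsetminus D \subset \sigma(E) \subset U$, the number of these forms is $|U| - (n - d) = |U| - |E|$. Now apply (CM) and (K).
\end{proof}

\begin{proposition}\label{prop:injective}
For every $U$ and every $j \geq 0$, the map $H_j(A(U)) \to H_j(K(U))$ is injective. In particular, $H_j(A(U)) = 0$ for $j > 0$.
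\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:koszul}. By induction on $|U|$, we may assume that both hold for every $W \subsetneq U$; when $U = \sigma(E)$ this assumption is empty.

Let $M^p \subset K(U)$ be the span of the monomials whose carrier has at least $p$ elements. By Lemma~\ref{lem:carrier}, we obtain a chain of subcomplexes
\[
A(U) = M^{|U|} \subset \cdots \subset M^1 \subset M^0 = K(U).
\]
The same lemma shows that, if a monomial has carrier $W$ of size $p$, then each term of its boundary in $K(U)$ either has carrier $W$ or lies in $M^{p+1}$. Hence, as complexes,
\begin{equation}\label{eq:graded}
M^p/M^{p+1} \cong \bigoplus_{W \subset U, \ |W| = p} A(W).
\end{equation}
For $p < |U|$, the induction hypothesis gives $H_{j+1}(M^p/M^{p+1}) = 0$. The exact sequence
\[
H_{j+1}(M^p/M^{p+1}) \to H_j(M^{p+1}) \to H_j(M^p)
\]
then shows that $H_j(M^{p+1}) \to H_j(M^p)$ is injective. The map in the proposition is the composite of these injections.
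\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Because $\sigma$ is order-preserving, a nonzero monomial $m \in R$ lies in $I_S$ if and only if $m e_S$ has carrier $V$. Thus
\[
A(V) = \bigoplus_{S \subset D} I_S \, e_S \ \subset \ K(V) = K.
\]
This is a complex of graded $R$-modules, and it is the sequence in the theorem with the term $L(\Gamma,E)$ removed. By Proposition~\ref{prop:injective}, it has no homology in positive degrees, and $H_0(A(V)) = I/\partial A(V)_1$ maps injectively to $H_0(K) = R/(\theta_1, \ldots, \theta_d)$. The image is $L(\Gamma,E)$, by definition.
\end{proof}

\section{Hilbert series of local face modules}

It remains to read off Corollary~\ref{cor:hilbert} from the filtration. All of the complexes and maps in Section~\ref{sec:proof} respect the internal grading, and we write $\Hilb$ for the Hilbert series with respect to this grading.

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
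Fix $U$, and let $M^p$ be as in the proof of Proposition~\ref{prop:injective}. That proposition and \eqref{eq:graded} give short exact sequences
\[
0 \to H_0(M^{p+1}) \to H_0(M^p) \to \bigoplus_{W \subset U, \ |W| = p} H_0(A(W)) \to 0
\]
for $0 \leq p \leq |U|$, where $M^{|U|+1} = 0$. Summing over $p$ and using Lemma~\ref{lem:koszul}, we find
\[
h(\lk_{\Gamma_U}(E);t) = \Hilb H_0(K(U)) = \sum_{\sigma(E) \subset W \subset U} \Hilb H_0(A(W)).
\]
M\"obius inversion on the interval $[\sigma(E), V]$ now gives the stated formula for the Hilbert series of $H_0(A(V)) \cong L(\Gamma,E)$.
\end{proof}

\begin{thebibliography}{BBFK02}

\bibitem[Ath12a]{Ath12a}
C.~A. Athanasiadis, \emph{Cubical subdivisions and local $h$-vectors}, Ann. Comb. \textbf{16} (2012), no.~3, 421--448.

\bibitem[Ath12b]{Ath12b}
C.~A. Athanasiadis, \emph{Flag subdivisions and $\gamma$-vectors}, Pacific J. Math. \textbf{259} (2012), no.~2, 257--278.

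\bibitem[BBFK02]{BBFK02}
G.~Barthel, J.-P. Brasselet, K.-H. Fieseler, and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. (2) \textbf{54} (2002), no.~1, 1--41.

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, Cambridge, 1998.

\bibitem[LPS23]{LPS23}
M.~Larson, S.~Payne, and A.~Stapledon, \emph{Resolutions of local face modules, functoriality, and vanishing of local $h$-vectors}, Algebr. Comb. \textbf{6} (2023), no.~4, 1057--1072; arXiv:2209.03543.

\bibitem[LS25]{LS25}
M.~Larson and A.~Stapledon, \emph{Lefschetz properties of local face modules}, Algebr. Comb. \textbf{8} (2025), no.~6, 1473--1491.

\bibitem[Rei76]{Rei76}
G.~A. Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Advances in Math. \textbf{21} (1976), no.~1, 30--49.

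\bibitem[Sta92]{Sta92}
R.~P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), no.~4, 805--851.

\bibitem[Sta96]{Sta96}
R.~P. Stanley, \emph{Combinatorics and commutative algebra}, second ed., Progress in Mathematics, vol.~41, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
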